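\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ct}{{\rm ct}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\hdim}{{\rm hdim}}

\begin{document}

\title[The cup product estimate of covering type]{A short proof of the cup product estimate of covering type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Govc, Marzantowicz and Pave\v si\'c proved that a space with a non-zero product of cohomology
classes of positive degrees $i_1,\ldots,i_n$ has covering type at least
$i_1+2i_2+\cdots+ni_n+(n+1)$, and that the inequality is strict unless all the degrees are equal.
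We derive both statements by ordering the vertices of a simplicial complex greedily and evaluating
the product on a single simplex. The proof needs neither relative cohomology nor an induction over
subspaces. The same greedy construction also yields their estimates in terms of the
Lusternik--Schnirelmann category.
\end{abstract}

\maketitle

\section{Introduction}

A space with a rich cohomology ring cannot be assembled from a few contractible pieces. One way
to quantify this is the covering type of Karoubi and Weibel \cite{KW}. Call an open cover
\emph{good} if its members are contractible and every finite intersection of members is
contractible or empty. The \emph{covering type} $\ct(X)$ is the least number of sets in a good cover
of a space homotopy equivalent to $X$. We consider only spaces for which this number is finite.
The open stars of the vertices of a triangulation form a good cover, so every triangulation of $X$
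has at least $\ct(X)$ vertices. The passage from covers back to complexes is provided by the
following classical result (see McCord \cite{McCord}, or \cite[Corollary 4G.3]{Hatcher} for
paracompact spaces).

\begin{theorem}[Nerve Theorem]\label{thm:nerve}
Let $\UU$ be a finite good cover of a space $Y$, and let $K$ be the simplicial complex on the vertex
set $\UU$ whose simplices are the subfamilies with a common point. Then there is a weak homotopy
equivalence $|K|\to Y$.
\end{theorem}

In particular, the singular cohomology ring of $X$ is that of a simplicial complex with $\ct(X)$
vertices.

The main theorem of Govc, Marzantowicz and Pave\v si\'c \cite[Theorem 3.5]{GMP} says that a non-zero
product of classes of positive degrees $i_1,\ldots,i_n$ in $H^*(X)$ forces
\begin{equation}\label{eq:main}
\ct(X)\ge i_1+2i_2+\cdots+ni_n+(n+1),
\end{equation}
with strict inequality if the degrees are not all equal. It extends the bounds of Arnoux and
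Marin \cite[\S16]{AM} for projective spaces (see also the account in \cite[Section 6]{Kogan}).
It was later applied to Lie groups in \cite{DMZ} and refined by means of category weight in
\cite{GMP2}. Recently Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV} used Morse
theory to obtain superpolynomial bounds, such as $\ct(\RR P^n)\ge\frac12\exp(\sqrt n/2)$. Their
results are much stronger for long products of classes of bounded degree, but they do not
contain \eqref{eq:main}.

The proofs of \eqref{eq:main} known to us proceed by deletion. One removes a large simplex,
shows by means of relative cup products that a shorter product survives on what is left, and
repeats. This is the method of \cite{GMP,GMP2}, and simplicial versions of the deletion step appear in
\cite[Lemma 3.1]{ABHK} and \cite[Lemma 2.2]{Chang}. Our purpose is to show that this step can be
dispensed with. We choose all the simplices in advance, without reference to cohomology, and use
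them to order the vertices. One simplex on which a suitable product cocycle is non-zero then shows
that all the chosen simplices are large.

The ingredients are not new. The idea of counting the vertices of disjoint simplices is due to
\cite{AM} and \cite{GMP}. Making each factor vanish on a contractible set is the starting point of
the classical cup-length bound for the category. The cochain formula for the cup product was used
by Avvakumov and Karasev \cite{AK} to bound the number of top-dimensional simplices. What we add is
the observation that the greedy order makes these ingredients sufficient, for the strict inequality
as well.

Section 2 contains the whole proof, followed by a comparison with the original one and an example.
In Section 3, which is not needed for the main theorem, we recover the category estimates of
\cite{GMP} from the same construction.

\section{Cohomological estimates}

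Let $K$ be a finite simplicial complex with vertex set $V$. We regard simplices as subsets of $V$
and write $\#S$ for the cardinality of a set $S$. Cohomology has coefficients in an arbitrary
commutative ring. Once a total order on $V$ is chosen, a $p$-cochain is a function on the set of
$p$-simplices. Besides graded commutativity, we use two textbook facts, valid for any order.

\begin{itemize}
\item[A)] If cocycles $a_1,\ldots,a_n$ of degrees $i_1,\ldots,i_n$ represent the classes
$x_1,\ldots,x_n$, then $x_1\cdots x_n$ is represented by
$$\tau\longmapsto a_1(\tau_1)\,a_2(\tau_2)\cdots a_n(\tau_n).$$
Here the simplex $\tau$ of dimension $i_1+\cdots+i_n$ is cut into consecutive faces
$\tau_1,\ldots,\tau_n$ of dimensions $i_1,\ldots,i_n$, the last vertex of $\tau_k$ being the first
vertex of $\tau_{k+1}$. This is the definition of the simplicial cup product \cite[\S49]{Munkres}.

\item[B)] If a subcomplex $C\subseteq K$ is a cone, then every class of positive degree is
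represented by a cocycle that vanishes on $C$. Indeed, any representative $a$ restricts on $C$ to a
coboundary $\delta b$. Extend $b$ by zero to $K$ and take $a-\delta b$.
\end{itemize}

We partition $V$ greedily. Put $V_1:=V$, and for $k=1,2,\ldots$ let
$$\sigma_k:=\text{a simplex of largest cardinality contained in }V_k,\qquad
V_{k+1}:=V_k\setminus\sigma_k,$$
with $\sigma_k:=\emptyset$ once the vertices are exhausted. Order $V$ by listing first the vertices
of $\sigma_1$, then those of $\sigma_2$, and so on. Each $V_k$ is then a final segment of $V$.
The partition and the order remain fixed from now on.

\begin{lemma}\label{lem:greedy}
Let $x_1,\ldots,x_n\in H^*(K)$ have positive degrees $i_1,\ldots,i_n$, and assume that
$x_1\cdots x_n\ne0$. Then
\begin{itemize}
\item[(a)] $\#\sigma_k\ge i_k+\cdots+i_n+1$ for $k=1,\ldots,n$;
\item[(b)] for every vertex $u$ there is an $i_n$-simplex $\rho\subseteq V_n$ such that
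$\rho\cup\{u\}$ is not a simplex. In particular, $u\notin\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
By B) we can represent each $x_k$ with $k<n$ by a cocycle $a_k$ that vanishes on the faces of
$\sigma_k$, and $x_n$ by a cocycle $a_n$ that vanishes on the closed star of $u$. Since the product
is non-zero, A) gives a simplex $\tau$ with $a_k(\tau_k)\ne0$ for all $k$.

For $k<n$ it follows that $\tau_k\not\subseteq\sigma_k$. So if $\tau_k$ starts in $V_k$, then it ends
in $V_{k+1}$, and that is where $\tau_{k+1}$ starts. As $\tau_1$ starts in $V_1$, every $\tau_k$ starts
in $V_k$. Thus $\tau_k\cup\cdots\cup\tau_n$ is a simplex contained in $V_k$. It has
$i_k+\cdots+i_n+1$ vertices, and $\sigma_k$ has at least as many, which proves (a).
For (b) take $\rho=\tau_n$, which is not in the closed star of $u$ because $a_n(\tau_n)\neq0$.
\end{proof}

The main theorem now follows by counting. The degrees may be listed in any order.

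\begin{theorem}[{\cite[Theorem 3.5]{GMP}}]\label{thm:main}
Let $x_1,\ldots,x_n\in H^*(X)$ have positive degrees $i_1,\ldots,i_n$, and assume that
$x_1\cdots x_n\ne0$. Then
$$\ct(X)\ge i_1+2i_2+\cdots+ni_n+(n+1).$$
Unless $i_1=\cdots=i_n$, the term $n+1$ can be replaced by $n+2$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:nerve} we may regard the $x_k$ as classes on a complex $K$ with $\ct(X)$
vertices. Lemma \ref{lem:greedy}(a) shows that $V_n\ne\emptyset$ and that
$$\ct(X)=\sum_{k<n}\#\sigma_k+\#V_n\ \ge\ (i_1+2i_2+\cdots+ni_n)+(n-1)+(\#V_n-i_n).$$
Part (b), applied to any $u\in V_n$, gives $\#V_n\ge i_n+2$. This proves the first statement.

For the second it suffices to show that $\#V_n=i_n+2$ forces all degrees to be equal. In that case
the simplex $\rho$ in (b) must be $V_n\setminus\{u\}$. Since $u\in V_n$ is arbitrary, all non-empty
proper subsets of $V_n$ are simplices. Now move any factor $x_j$ to the last place, which changes
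the product at most by a sign. Then (b), for the same $V_n$ and $u$, gives a subset of $V_n$ with
$i_j+2$ elements that is not a simplex. This subset can only be $V_n$ itself, so $i_j=i_n$.
\end{proof}

In \cite{GMP} the theorem is stated for $\ct(i_1,\ldots,i_n)$, the minimum of $\ct(X)$ over all
spaces that carry such a product, so the two formulations are equivalent. The proof is unchanged
if each $x_k$ has its own coefficient group and the product is taken with coefficients in the
tensor product of these groups.

\begin{remark}
The original proof rests on three lemmas. The first two \cite[Lemmas 3.2 and 3.3]{GMP} use exact
sequences of pairs and the relative cup product to show that subproducts remain non-zero on a
decreasing sequence of open subspaces, and the Nerve Theorem is applied afresh at each stage.
In Lemma \ref{lem:greedy} no class has to be shown non-zero on a subspace: the simplices needed
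for all $n$ stages are the final faces $\tau_k\cup\cdots\cup\tau_n$ of one simplex. The third
\cite[Lemma 3.4]{GMP} gives the strict inequality by determining the subcomplexes of a simplex that
have maximal homotopy dimension. Here that is replaced by a second use of (b).
\end{remark}

\begin{example}
The partition does not depend on the product, so estimates coming from different products can be
combined term by term. Take $X=\RR P^4\vee\CC P^3$ with $\ZZ_2$-coefficients, and let $x$ and $y$ be the
generators of degrees $1$ and $2$. Theorem \ref{thm:main} gives $\ct(X)\ge15$ from $x^4\ne0$ and
$\ct(X)\ge16$ from $y^3\ne0$. By Lemma \ref{lem:greedy}, the product $y^3$ shows that
$\sigma_1,\sigma_2,\sigma_3$ have at least $7,5,3$ vertices, while $x^4$ shows that $\#V_4\ge3$.
Together they give $\ct(X)\ge18$.
\end{example}

\section{LS-category estimates}

Call a subset of $X$ \emph{categorical} if its inclusion into $X$ is null-homotopic. We write
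$\cat(X)$ for the least number of open categorical sets that cover $X$, and $\hdim(X)$ for the
least dimension of a CW complex homotopy equivalent to $X$. The category also bounds each part of
the greedy partition from below. The argument is essentially that of \cite{GMP}, with the
induction replaced by a sum.

\begin{theorem}[{\cite[Theorems 2.2 and 2.3]{GMP}}]
Let $X$ have the homotopy type of a connected CW complex, and let $c=\cat(X)$. Then
$$\ct(X)\ge\tfrac12\,c(c+1)\qquad\text{and}\qquad \ct(X)\ge1+\hdim(X)+\tfrac12\,c(c-1).$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:nerve} and Whitehead's theorem, $X\simeq|K|$ for a complex $K$ with $\ct(X)$
vertices. Partition them as in Section 2. For $S\subseteq V$ let $U(S)$ be the union of the open
stars of the vertices in $S$. It deformation retracts onto the full subcomplex $K[S]$ spanned
by $S$. For every $k$ we have
$$|K|=U(\sigma_1)\cup\cdots\cup U(\sigma_{k-1})\cup U(V_k),$$
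and the first $k-1$ sets are contractible or empty.

The complex $K[V_k]$ has dimension $\#\sigma_k-1$. In its barycentric subdivision, the open stars
of the barycentres of the simplices of a given dimension are disjoint and contractible. Their
union is categorical in $|K|$, because $|K|$ is path-connected. Taking preimages under the
retraction, we cover $U(V_k)$ by $\#\sigma_k$ open sets that are categorical in $|K|$. Therefore
$$\#\sigma_k\ge c-k+1 .$$
Summing over $k=1,\ldots,c$ gives the first inequality. For the second, use
$\#\sigma_1=\dim K+1\ge\hdim(X)+1$ in the term $k=1$.
\end{proof}

\end{document}
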